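\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm_main}}

\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\OO{\mathcal{O}}
\newcommand\F{\mathcal{F}}
\newcommand\G{\mathcal{G}}
\newcommand\M{\mathcal{M}}
\newcommand\V{\mathscr{V}(C,k,\omega)}
\newcommand\Diff{\widehat{\mathrm{Diff}}(\mathbb{C},0)}
\newcommand\Diffone{\widehat{\mathrm{Diff}}_1(\mathbb{C},0)}
\newcommand\id{\mathrm{id}}

\title{A short proof of the formal classification of neighborhoods of genus $g\geq 2$ curves with trivial normal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract:}
O.~Thom classified the generic formal two-dimensional neighborhoods of a genus $g\geq 2$ curve with trivial normal bundle by $4g-3$ formal diffeomorphisms of one variable.
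We give a shorter proof of his theorem, with the same invariants.
On the universal cover we take one canonical first integral as a coordinate, show that the other is determined by its critical values, and recover the action of the fundamental group from a functional equation.
\end{quote}

\section{Introduction}

\subsection{General setting}

Fix a compact Riemann surface $C$ of genus $g$.
One would like to list the germs of smooth complex surfaces containing $C$, up to analytic or formal isomorphisms that restrict to the identity on $C$.

The answer depends on the self-intersection of $C$.
Sufficiently negative neighborhoods are linearizable, by Grauert \cite{grauert}.
Sufficiently positive ones have functional moduli, by Ilyashenko \cite{ilyashenko} for $g=1$ and Mishustin \cite{mishustin} for $g\geq2$.
For elliptic curves of self-intersection zero, the formal classification is due to Arnol'd \cite{arnold} when the normal bundle has infinite order, and to Loray, Thom and Touzet \cite{ltt} when it has finite order.

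For $g\geq 2$ and trivial normal bundle, Thom \cite{thom} obtained the formal classification when the Ueda index is finite and the Ueda form has simple zeroes.
Our purpose is to simplify the proof of this result.

\subsection{Notations}

From now on $g\geq2$.
We write $\Diff$ for the group of formal diffeomorphisms in one variable $t$, and $\Diffone$ for the subgroup of those tangent to the identity.

Write $C=\D/\Gamma$, where $\D$ is the unit disc with coordinate $x$.
Fix standard generators $\alpha_1,\ldots,\alpha_g$ (the $A$-loops) and $\beta_1,\ldots,\beta_g$ (the $B$-loops) of $\Gamma=\pi_1(C)$, subject to the single relation $\prod[\alpha_i,\beta_i]=1$, and a point $q_1\in\D$ above their base point.
We compute in the integral domain
\[
R=\OO(\D)[[y]],
\]
where substitutions are defined by Taylor expansion.

A \emph{neighborhood} $S$ of $C$ is a formal one, unless we say otherwise: it is glued from sheaves $\OO_C[[y]]$ by substitutions that preserve the ideal $I=(y)$ and induce the identity on $C$.
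Suppose that the normal bundle is trivial.
The \emph{Ueda index} \cite{ueda} is the supremum of the $k\geq1$ for which $I/I^{k+1}$ has a global generator.
For such a $k$, the obstruction to lifting a generator to $I/I^{k+2}$ lies in $H^1(C,\OO_C)$.
Since $H^0(C,\OO_C)=\C$, any other generator is a polynomial in the given one, so the obstruction is well defined up to a nonzero factor.
It is nonzero exactly when $k$ is the Ueda index, and is then called the \emph{Ueda class}.

A \emph{foliation} is a regular formal foliation with $C$ as a leaf.
It is given by local generators of $I$, its first integrals, which differ by left composition with elements of $\Diff$.
It is \emph{$A$-canonical} if its holonomy lies in $\Diffone$ and is trivial on the $A$-loops; \emph{$B$-canonical} is defined in the same way.

Besides the formal implicit function theorem, the proof uses three classical facts.
\begin{itemize}
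\item[(F1)] $H^1(\D,\OO)=0$. Consequently $H^1(\Gamma,\OO(\D))\simeq H^1(C,\OO_C)$ \cite[Appendix to \S2]{mumford}, and this space has dimension $g$.
\item[(F2)] A holomorphic $1$-form on $C$ is zero if all its $A$-periods, or all its $B$-periods, are zero.
\item[(F3)] The values and first derivatives of a holomorphic function on $\D$ can be prescribed freely on a closed discrete subset \cite[Theorem 15.13]{rudin}.
\end{itemize}

\subsection{Results}

The invariants are defined by means of the following statement, which we reprove in section \ref{sec_foliations}.

\begin{thm}[Thom]
\label{thm_foliations}
Every neighborhood of $C$ with trivial normal bundle carries exactly one $A$-canonical foliation $\F$ and exactly one $B$-canonical foliation $\G$.
\end{thm}

The Ueda class comes from a unique $c_A\in H^1(C,\C)$ with zero $A$-periods, and from a unique $c_B$ with zero $B$-periods.
The holomorphic $1$-form with periods $c_B-c_A$ is the \emph{Ueda form} (see lemma \ref{lem_linear}).
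Fix an integer $k\geq 1$ and a holomorphic $1$-form $\omega$ with simple zeroes $p_1,\ldots,p_{2g-2}$.
Let $\V$ be the set of isomorphism classes of neighborhoods with trivial normal bundle, Ueda index $k$ and Ueda form in $\C^*\omega$.
We base all loops at $p_1$ and fix paths $\ell_j$ from $p_1$ to $p_j$.

For $S\in\V$, we shall see that $\F$ and $\G$ are tangent along $C$ and along one transversal $T_j$ through each $p_j$.
Choose a coordinate $t$ on $T_1$.
Let $\varphi_i$ be the holonomy of $\F$ along $\beta_i$, and $\psi_i$ that of $\G$ along $\alpha_i$.
Let $\tau_j$ be the map obtained by following $\F$ from $T_1$ to $T_j$ along $\ell_j$, and then following $\G$ back.
Thom's invariant $\Phi(S)$ is the class, modulo simultaneous conjugacy $\sim$, of
\[
\theta=\big((\varphi_i)_{i=1}^g,\ (\psi_i)_{i=1}^g,\ (\tau_j)_{j=2}^{2g-2}\big).
\]

\begin{mainthm}[Thom]
The map
\[
\Phi:\V\longrightarrow\big(\Diff^g\times\Diff^g\times\Diff^{2g-3}\big)/\sim
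\]
is well defined and injective.
Its image consists of the classes of the tuples that satisfy, modulo $t^{k+2}$,
\begin{equation}
\label{eq_compat}
\varphi_i\equiv t-t^{k+1}\int_{\beta_i}\omega,\qquad
\psi_i\equiv t+t^{k+1}\int_{\alpha_i}\omega,\qquad
\tau_j\equiv t-t^{k+1}\int_{\ell_j}\omega.
\end{equation}
\end{mainthm}

This is \cite[Theorem 4]{thom}, with its compatibility conditions written out; we quote the numbering of the arXiv version.

The proof in \cite{thom}, the only one we know of, goes through the classification and the construction of neighborhoods with two foliations.
It uses two local normal forms, one away from the $p_j$ (quoted from \cite{ltt}) and one at the $p_j$.
For injectivity, a local isomorphism is continued along a tree joining the $p_j$, across its vertices, and then around loops.
For realization, a second argument glues the sides of a fundamental domain with holes and fills each hole with a patch.

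We replace these steps by one statement about a single element of $R$, theorem \ref{thm_critical}, in which neither $\Gamma$ nor foliations appear.
Its proof consists of interpolating at the zeroes of $\omega$ and dividing by $\omega$.
Realization and injectivity then come from the existence and the uniqueness of the solution of one equation, \eqref{eq_deck} below.
No local model, continuation of isomorphisms or patching is needed.

Several ingredients are borrowed.
Classifying a neighborhood through two canonical foliations is the idea of \cite{ltt,thom}, and the genus one models of \cite{ltt} are already written on the universal cover.
Section \ref{sec_foliations} is the induction of \cite{ueda,clpt,thom}, rewritten with group cocycles.
Theorem \ref{thm_critical} is a formal, global version of the Morse lemma with a parameter, akin to the classical fact that critical values are local coordinates on Hurwitz spaces.
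Its local counterparts are \cite[Lemmas 3 and 4]{thom}, where uniqueness is also what makes the local maps compatible.
What we add is the observation that it holds on the whole disc at once, and that this yields both halves of theorem \ref{thm_main}.

\section{Construction of foliations}
\label{sec_foliations}

Let $S$ be a neighborhood with trivial normal bundle, and fix a global generator of $I/I^{k+1}$; there is always one for $k=1$.
Pull the structure sheaf back to $\D$.
Each $I^n/I^{n+1}$ becomes $\OO_\D$, so by (F1) a section over $\D$ given modulo $I^n$ lifts to all orders.
Lift in this way the function $x$ and the chosen generator.
We obtain global coordinates $(x,y)$, which identify the pulled back sheaf with $\OO_\D[[y]]$, and in which $\gamma\in\Gamma$ acts by
\begin{equation}
\label{eq_action}
\hat\gamma(x,y)=\big(\gamma(x)+O(y),\ y+u_\gamma(x)y^{k+1}+O(y^{k+2})\big).
\end{equation}
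Conversely, since $\Gamma$ acts freely and properly on $\D$, the quotient by any action of this shape is a neighborhood of $C$ on which $y$ generates $I/I^{k+1}$.
The family $u$ is a cocycle, that is $u_{\gamma\delta}=u_\gamma\circ\delta+u_\delta$, and its class is the obstruction to lifting this generator.

\begin{lem}
\label{lem_linear}
Every cocycle $u:\Gamma\to\OO(\D)$ has a unique decomposition
\[
u_\gamma=c_A(\gamma)+f_A-f_A\circ\gamma,
\]
where $f_A\in\OO(\D)$ vanishes at $q_1$ and $c_A:\Gamma\to\C$ is a homomorphism vanishing on the $A$-loops.
The $B$-loops give likewise a unique pair $(f_B,c_B)$.
\end{lem}

\begin{proof}
If $u=0$, then $df_A$ descends to a form on $C$ with zero $A$-periods, so $f_A=0$ and $c_A=0$ by (F2).
This proves uniqueness.
It also shows that the $g$-dimensional space of homomorphisms vanishing on the $A$-loops injects into $H^1(\Gamma,\OO(\D))$.
By (F1) this injection is onto.
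\end{proof}

The form $d(f_B-f_A)$ descends to $C$ and has periods $c_B-c_A$.
It vanishes exactly when $c_A=c_B=0$, that is, when the class of $u$ is zero.
Otherwise it is the Ueda form.

As $\D$ is simply connected, a foliation has a global first integral $F\in R$, unique up to left composition with $\Diff$.
It satisfies
\begin{equation}
\label{eq_monodromy}
F\circ\hat\gamma=\rho(\gamma)\circ F\qquad(\gamma\in\Gamma)
\end{equation}
for a homomorphism $\rho:\Gamma\to\Diff$, its \emph{monodromy}.
Conversely, every generator $F$ of $yR$ satisfying \eqref{eq_monodromy} defines a foliation.
With the convention of \cite{thom}, the holonomy along $\gamma$ is $\rho(\gamma)^{-1}$, in the coordinate $F$ on a transversal through $q_1$.

\begin{lem}
\label{lem_integral}
Equation \eqref{eq_monodromy} has exactly one solution such that $F\in yR$, $F(q_1,y)=y$, and $\rho:\Gamma\to\Diffone$ is a homomorphism trivial on the $A$-loops.
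This solution satisfies
\[
F=y+f_A\,y^{k+1}+O(y^{k+2}),\qquad \rho(\gamma)=t+c_A(\gamma)\,t^{k+1}+O(t^{k+2}).
\]
\end{lem}

\begin{proof}
When the $\rho(\alpha_i)$ are trivial, the relation of $\Gamma$ holds automatically, so the $\rho(\beta_i)$ are free unknowns.
Modulo $y^2$, the equation says that the coefficient of $y$ in $F$ is $\Gamma$-invariant, hence equal to $1$.
It remains to show that a solution modulo $(y^n,t^n)$, $n\geq2$, extends uniquely to the next order.

Choose representatives $F$ and $\rho(\beta_i)$, with $F(q_1,y)=y$, and write
\[
F\circ\hat\gamma-\rho(\gamma)\circ F=e_\gamma\, y^n+O(y^{n+1}).
\]
Composing with $\hat\delta$ gives $e_{\gamma\delta}=e_\gamma\circ\delta+e_\delta$.
We may add $fy^n$ to $F$, where $f(q_1)=0$, and $c(\beta_i)t^n$ to $\rho(\beta_i)$, where $c:\Gamma\to\C$ is a homomorphism vanishing on the $A$-loops.
Modulo $t^{n+1}$ the maps $t+\lambda t^n$ are central in $\Diffone$, so this adds $c(\gamma)t^n$ to every $\rho(\gamma)$.
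The error $e_\gamma$ thus becomes $e_\gamma+f\circ\gamma-f-c(\gamma)$.
By lemma \ref{lem_linear}, exactly one choice of $(f,c)$ makes it vanish.

Finally, $(F,\rho)=(y,\id)$ is a solution for $n=k+1$, with error $e=u$.
This gives the two expansions.
\end{proof}

Each foliation has exactly one first integral with $F(q_1,y)=y$.
Lemma \ref{lem_integral} and its analogue for the $B$-loops therefore prove theorem \ref{thm_foliations}.

\section{Classification of first integrals}
\label{sec_critical}

\subsection{Critical values}

Put $a(x)=-\int_{q_1}^x\omega\in\OO(\D)$; the sign is chosen to match \eqref{eq_compat}.
The zeroes of $a'$ are simple and form a closed, discrete, $\Gamma$-invariant set $Z\subset\D$.
Let $\M$ be the set of series
\[
G=y+y^{k+1}H,\qquad H\in a+yR.
\]
For $q\in Z$ we have $a''(q)\neq0$.
By the implicit function theorem there is a unique $\xi_q\in q+y\C[[y]]$ with $\partial_xH(\xi_q,y)=0$, and $\xi_q$ modulo $y^m$ depends only on $H$ modulo $y^m$.
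We call $x=\xi_q(y)$ the \emph{critical curve} of $G$ at $q$, and
\[
v_q(t)=G(\xi_q(t),t)=t+a(q)\,t^{k+1}+O(t^{k+2})
\]
its \emph{critical value} at $q$.

Critical values transform as follows.
Let $G,\tilde G\in\M$, $\gamma\in\Gamma$, $X\in\gamma(x)+yR$ and $r,s\in\Diffone$.
Then
\begin{equation}
\label{eq_rule}
G(X,r(y))=s\circ\tilde G\quad\Longrightarrow\quad v_{\gamma q}\circ r=s\circ\tilde v_q\quad\text{for all }q\in Z.
\end{equation}
Indeed, $\partial_xX$ is a unit, so differentiating in $x$ shows that $(X,r(y))$ maps the critical curve of $\tilde G$ at $q$ to that of $G$ at $\gamma q$.
It remains to restrict the identity to the first curve.

\subsection{Classification by critical values}

\begin{thm}
\label{thm_critical}
\begin{enumerate}
\item[(i)] Every family of series $v_q=t+a(q)t^{k+1}+O(t^{k+2})$, $q\in Z$, is the family of critical values of some $G\in\M$.
\item[(ii)] If $G,\tilde G\in\M$ have the same critical values, there is a unique $X\in x+yR$ such that $G(X,y)=\tilde G$.
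\end{enumerate}
\end{thm}

\begin{proof}
(i) By (F3), choose for each $m\geq1$ a function $h_m\in\OO(\D)$ such that, for all $q\in Z$, $h_m'(q)=0$ and $h_m(q)$ is the coefficient of $t^{k+1+m}$ in $v_q$.
Take $H=a+\sum h_my^m$.
The critical curves are the lines $x=q$, and the critical values are the $v_q$.

(ii) Suppose that $\tilde H=H+b(x)y^m+O(y^{m+1})$ with $m\geq1$; at the start this holds with $m=1$.
For $q\in Z$ we have $\tilde\xi_q-\xi_q=O(y^m)$.
Since $\xi_q$ is critical, it follows that $H(\tilde\xi_q,y)-H(\xi_q,y)=O(y^{2m})$.
The equality of critical values now gives
\[
0=\tilde H(\tilde\xi_q,y)-H(\xi_q,y)=b(q)\,y^m+O(y^{m+1}).
\]
So $b$ vanishes on $Z$, the quotient $b/a'$ is holomorphic on $\D$, and
\[
H\Big(x+\frac{b}{a'}\,y^m,\ y\Big)=\tilde H+O(y^{m+1}).
\]
By \eqref{eq_rule} this substitution does not change the critical values, so we can repeat the step with $m+1$.
The $m$-th substitution is the identity modulo $y^m$.
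Their composites therefore converge $y$-adically to a solution $X$.

If $X_1$ and $X_2$ are two solutions, then
\[
0=H(X_1,y)-H(X_2,y)=(X_1-X_2)\,(a'+O(y)),
\]
and $X_1=X_2$ because $R$ is a domain.
\end{proof}

\section{Formal classification of neighborhoods}
\label{sec_main}

For $j\geq2$, let $q_j$ be the endpoint of the lift of $\ell_j$ that starts at $q_1$.
Each point of $Z$ can be written $\gamma q_j$, with $\gamma\in\Gamma$ and $1\leq j\leq 2g-2$, in exactly one way.
In this section $\equiv$ denotes equality up to terms of order at least $k+2$.

\begin{thm}[Thom]
\label{thm_main}
The map $\Phi$ is a well defined bijection from $\V$ onto the set of conjugacy classes of tuples satisfying \eqref{eq_compat}.
\end{thm}

\begin{proof}
\emph{The invariant.}
Let $S\in\V$.
Multiplying $y$ by $\lambda\in\C^*$ multiplies $u$ by $\lambda^{-k}$, so we can choose the coordinates in \eqref{eq_action} with $f_B-f_A=a$.
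By lemma \ref{lem_integral}, $\F$ and $\G$ have first integrals $F$ and $G$ with $G\equiv F+aF^{k+1}$, whose monodromies $\rho$ and $\sigma$ satisfy
\begin{equation}
\label{eq_jets}
\begin{gathered}
\rho(\gamma)\equiv t+c_A(\gamma)t^{k+1},\qquad \sigma(\gamma)\equiv t+c_B(\gamma)t^{k+1},\\
c_B(\gamma)-c_A(\gamma)=a\circ\gamma-a=-\int_\gamma\omega.
\end{gathered}
\end{equation}
Take $F$ as the new coordinate $y$.
Then $G\in\M$ and $dF\wedge dG=y^{k+1}\partial_xH\,dy\wedge dx$.
Hence the foliations are tangent along $C$ and along the critical curves at the $q_j$, which we identify with their images $T_j$ in $S$.

Since $a(q_1)=0$, we have $v_{q_1}\equiv t$.
Replacing $G$ by $v_{q_1}^{-1}\circ G$ preserves everything above, and makes $F$ and $G$ restrict to the same coordinate $t$ on $T_1$.
The leaf $F=t$ meets $T_j$ at the point where $G=v_{q_j}(t)$, so the tuple $\theta$ is given by
\begin{equation}
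\label{eq_theta}
\varphi_i=\rho(\beta_i)^{-1},\qquad \psi_i=\sigma(\alpha_i)^{-1},\qquad \tau_j=v_{q_j}.
\end{equation}
It satisfies \eqref{eq_compat}, by \eqref{eq_jets} and because $a(q_j)=-\int_{\ell_j}\omega$.

Passing to another coordinate $h(t)$ on $T_1$ replaces $F,G$ by $h\circ F,h\circ G$ and conjugates $\theta$ by $h$.
As $\F$ and $\G$ are unique, $\Phi$ is well defined.
The same change multiplies by $h'(0)^{-k}$ both the coefficient of $F^{k+1}$ in $G$ and the coefficients of $t^{k+1}$ in $\theta$, which are not all zero.
So we have $G\in\M$, with $y=F$, for \emph{every} coordinate on $T_1$ in which \eqref{eq_compat} holds.

\smallskip
\emph{Realization.}
Let $\theta$ be a tuple satisfying \eqref{eq_compat}, and set $\tau_1=\id$.
Define homomorphisms $\rho,\sigma$ by \eqref{eq_theta} and $\rho(\alpha_i)=\sigma(\beta_i)=\id$, and put
\begin{equation}
\label{eq_values}
v_{\gamma q_j}=\sigma(\gamma)\circ\tau_j\circ\rho(\gamma)^{-1}.
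\end{equation}
The coefficient of $t^{k+1}$ is additive under composition of series $t+O(t^{k+1})$.
Hence \eqref{eq_compat} gives \eqref{eq_jets}, for homomorphisms $c_A$ and $c_B$ vanishing on the $A$-loops and the $B$-loops respectively.
It also gives $v_q\equiv t+a(q)t^{k+1}$ for all $q\in Z$.
By theorem \ref{thm_critical}(i), some $G\in\M$ has the critical values \eqref{eq_values}.

We claim that for any such $G$ and any $\gamma\in\Gamma$, the equation
\begin{equation}
\label{eq_deck}
G\big(X_\gamma,\rho(\gamma)(y)\big)=\sigma(\gamma)\circ G,\qquad X_\gamma\in\gamma(x)+yR,
\end{equation}
has exactly one solution.
Indeed, by \eqref{eq_jets} the series
\[
G_\gamma=\sigma(\gamma)^{-1}\circ G\big(\gamma(x),\rho(\gamma)(y)\big)\equiv y+\big(c_A(\gamma)+a\circ\gamma-c_B(\gamma)\big)y^{k+1}
\]
lies in $\M$.
By \eqref{eq_rule} and \eqref{eq_values}, it has the same critical values as $G$.
Writing $X_\gamma=\gamma(X)$ with $X\in x+yR$ turns \eqref{eq_deck} into $G_\gamma(X,y)=G$, and theorem \ref{thm_critical}(ii) proves the claim.

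Put $\hat\gamma=(X_\gamma,\rho(\gamma)(y))$.
The composite $\hat\gamma\circ\hat\delta$ solves \eqref{eq_deck} for $\gamma\delta$, so by uniqueness $\gamma\mapsto\hat\gamma$ is an action.
It has the shape \eqref{eq_action}, with
\[
u_\gamma=c_A(\gamma)=c_B(\gamma)+a-a\circ\gamma.
\]
Thus $f_A=0$, $f_B=a$ and $d(f_B-f_A)=-\omega\neq0$, so the quotient $S$ belongs to $\V$.
The functions $y$ and $G$ are first integrals of its two canonical foliations, and they agree on $T_1$.
By \eqref{eq_theta}, $\Phi(S)$ is the class of $\theta$.

\smallskip
\emph{Injectivity.}
Suppose that $\Phi(S)=\Phi(\tilde S)$.
Choose coordinates on $T_1$ and $\tilde T_1$ that give the same tuple $\theta$, satisfying \eqref{eq_compat}.
By the first part of the proof, $S$ and $\tilde S$ are the quotients of actions that solve \eqref{eq_deck} for two series $G,\tilde G\in\M$, with the same $\rho$ and $\sigma$.
By \eqref{eq_rule}, both series have the critical values \eqref{eq_values}.
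By theorem \ref{thm_critical}(ii), we may assume $G=\tilde G$ after a change of coordinates $(x+O(y),y)$.
The two actions then coincide by the claim, so $S$ and $\tilde S$ are isomorphic.
\end{proof}

\section{Concluding remarks}

\subsection{About other pairs of foliations}

To solve \eqref{eq_deck}, it is enough that $\rho,\sigma:\Gamma\to\Diffone$ be homomorphisms with $\sigma(\gamma)-\rho(\gamma)\equiv(a\circ\gamma-a)t^{k+1}$, and that $\tau_j\equiv t+a(q_j)t^{k+1}$.
These conditions already give $v_q\equiv t+a(q)t^{k+1}$ and $G_\gamma\in\M$.
The argument therefore also applies to the non-canonical pairs of formal foliations of \cite[Theorems 2 and 3]{thom}, when $k\geq1$ and $\omega$ has simple zeroes.

\subsection{About convergence}

Suppose that $S$, $\tilde S$ and their canonical foliations are analytic, and that their tuples are analytically conjugate.
Then the isomorphism built from this conjugacy converges, as is known from \cite[Theorem 2]{thom}.
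To see it here, write the isomorphism in local analytic coordinates with $y=F$.
It has the form $(X,y)$, where $X=\sum X_n(x)y^n$ solves the analytic equation $H(X,y)=\tilde H$.
Away from $Z$, this series converges by uniqueness and the holomorphic implicit function theorem.
So a bound $|X_n|\leq Mr^{-n}$ holds on a small circle around each $q\in Z$, and the maximum principle extends it inside the circle.
Diaw and Loray \cite{dl} use a similar comparison of formal and analytic conjugacies.

\end{document}
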